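\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Transformations $RS_4^2(3)$ of Arbitrary Rank\\
and Heun Equations with Finite Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andreev and Kitaev classified the $RS$-transformations of ranks $\leq4$ from
Fuchsian systems with three singular points to systems with four. We treat all
ranks for the spherical signatures, the only ones that admit infinitely many
sets of exponents. For every triple of partitions with four exceptional parts,
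the number of transformations with fixed $t$ is given by an explicit piecewise
quadratic function of these parts. This decides which triples are realizable,
and which non-integer exponent differences occur for Heun equations with finite
projective monodromy. The proof counts zeros of the $\tau$-function of the sixth
Painlev\'e equation.
\end{abstract}

\section{Introduction}

Pull-backs of the hypergeometric equation are one of the main sources of
explicit solutions of the sixth Painlev\'e equation, $P_6$. An $RS^2_4(3)$
transformation is a rational substitution $\mu=R(\la)$, followed by a
Schlesinger transformation, which takes the first of the traceless $2\times2$
systems
\begin{equation}\label{eq:systems}
\frac{d\Phi}{d\mu}=\Big(\frac{\tilde A_0}{\mu}+\frac{\tilde A_1}{\mu-1}\Big)\Phi,
\qquad
\frac{d\Psi}{d\la}=\Big(\frac{A_0}{\la}+\frac{A_t}{\la-t}+\frac{A_1}{\la-1}\Big)\Psi
\end{equation}
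to the second. Its rank is $r=\deg R$. The multiplicities of $R$ over
$0,1,\infty$ form a triple of partitions of $r$. Andreev and Kitaev \cite{AK}
found, triple by triple, which transformations exist for $r\leq4$.

Let the exponent differences of the first system have denominators
$(\nu_0,\nu_1,\nu_\infty)$; we call this the \emph{signature}. Throughout, as in
\cite{HV}, we consider triples in which every part over $p\in\{0,1,\infty\}$
equals $\nu_p$, apart from four \emph{exceptional} parts $e_1,\dots,e_4$ lying
over $p_1,\dots,p_4$. The exceptional points are placed at
$$
(t_1,t_2,t_3,t_4)=(0,t,1,\infty),
$$
and the Schlesinger transformation removes the others. Put
$\te_i=e_i/\nu_{p_i}$. If the triple has $r+2+\delta$ parts, then
\begin{equation}\label{eq:RH}
r\Big(\frac1{\nu_0}+\frac1{\nu_1}+\frac1{\nu_\infty}-1\Big)
=\te_1+\te_2+\te_3+\te_4-2+\delta .
\end{equation}
For $\delta=1$ the parameter $t$ is arbitrary, and one obtains an algebraic
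solution of $P_6$. For $\delta=0$ the function $R$ is a Belyi function and $t$
is fixed. In scalar form this is a transformation of a hypergeometric equation
into a Heun equation.

The problem depends on the sign of the bracket in Eq.~(\ref{eq:RH}). If it is
negative, the rank is bounded and the classification is complete: see
\cite{Do,K,Di} for arbitrary $t$, and \cite{VF,HV} for fixed $t$, where the
ranks reach $60$. If it is zero, there are finitely many possible $\te$, and the
generating functions of the coverings are quasimodular forms \cite{E}. If it is
positive, the signature is \emph{spherical}: $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or
$(2,3,5)$. Then both the rank and the exponents are unbounded, and no finite
search can settle the question.

In the spherical case the resulting solutions of $P_6$ are known \cite{B,LT},
and Klein's theorem provides pull-backs with arbitrary $t$ for them \cite{VS}.
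For fixed $t$, as far as we know, only special families have been treated. The
Lam\'e case $\te=(\frac12,\frac12,\frac12,\te_4)$ was enumerated by Dahmen
\cite{Da}, by Chen, Kuo and Lin \cite{CKL}, and in full by Chou, Wang and Wu
\cite{CWW}. Dihedral families were constructed by Vidunas \cite{V}. Liu and
Osserman \cite{LO} solved the analogous problem for the trivial group. For
\emph{three} exceptional parts, Adrianov and Kreines \cite{AdK} recently
constructed the tetrahedral coverings, and Pakovich \cite{P} gave general
obstructions to realizability.

Our main result, Theorem~\ref{th:main}, holds for every spherical signature and
all four exponents. It says that the number of functions $R$ with fixed $t$ is
\begin{equation}\label{eq:intro}
N=\frac14\sum\big(\te_1^2+\te_2^2+\te_3^2+\te_4^2
-\sigma_{12}^2-\sigma_{32}^2-\sigma_{13}^2\big).
\end{equation}
The sum runs over a finite set of monodromy data, whose size is bounded in terms
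of the signature alone, and the numbers $\sigma_{ij}$ are read off from these
data. The derivation has three steps.
\begin{enumerate}
\item The functions $R$ are identified with the points of a finite covering of
the $t$-line at which a Riemann--Hilbert problem has no solution
(Section~\ref{s:data}). The same construction gives the transformations with
arbitrary $t$ (Section~\ref{s:arb}).
\item These points are simple zeros of the $\tau$-function. We count them by
finding its behaviour at $t=0,1,\infty$, including all resonant and reducible
cases (Section~\ref{s:fixed}).
\item For non-integer $\te_i$ the sum is evaluated for each signature, and the
triples which define no transformation are determined (Section~\ref{s:list}).
\end{enumerate}

Several ingredients are not new. The meaning of the zeros of $\tau$ goes back to
Malgrange \cite{M}; for their link with the Heun equation see \cite{DK}. The
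effect of Schlesinger transformations on $\tau$ is due to Jimbo and Miwa
\cite{JM}, and its asymptotics for generic data to Jimbo \cite{J}. Zeros were
counted through the behaviour at the cusps, for solutions of Picard type, in
\cite{CKL,Ro}. The data met here are often not generic, so we prove what is
needed.

\section{Monodromy data of $RS$-transformations}\label{s:data}

Regard the points of $\PP$ as lines in the Hermitian space $\C^2$. Let
$G\subset PSU(2)$ be a finite group and $\tilde G\subset SU(2)$ its preimage.
Let $F:\PP\to\PP$ be the quotient map of $G$, and $\nu(p)$ the multiplicity of
$F$ over $p$. The spherical signatures correspond to the non-cyclic groups. For
them $F$ has critical values $0,1,\infty$, and the bracket in Eq.~(\ref{eq:RH})
equals $2/|G|$.

Fix points $p_1,\dots,p_4$, not necessarily distinct, and positive integers
$e_i$. Put $\te_i=e_i/\nu(p_i)$ and $O_i=F^{-1}(p_i)$. Denote by $N$ the number
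of pairs $(t,R)$, with $t\in\C\setminus\{0,1\}$ and $R$ rational, such that
\begin{equation}\label{eq:R}
\begin{array}{l}
R(t_i)=p_i\text{ with multiplicity }e_i,\quad i=1,\dots,4,\\
R\text{ has multiplicity }\nu(R(\la))\text{ at every other point }\la .
\end{array}
\end{equation}
Thus $N$ counts coverings with numbered exceptional points, up to
fractional-linear transformations of $\la$. Their degree is
$r=\frac12|G|(\sum\te_i-2)$, so $N$ is finite, and
\begin{equation}\label{eq:zero}
N=0\qquad\text{if}\quad \te_1+\te_2+\te_3+\te_4\leq2 .
\end{equation}

For a line $v$ and a real $\te$, let $\Theta(v,\te)$ be the operator equal to
$\te/2$ on $v$ and to $-\te/2$ on $v^\perp$. Given lines $v_i$, write
$$
\Theta_i=\Theta(v_i,\te_i),\qquad M_i=\exp(2\pi \mathrm i\,\Theta_i).
$$
If $v_i\in O_i$, then $M_i\in\tilde G$. If a line $\ell$ is invariant under all
$M_j$, $j\in J$, define its \emph{weight} by
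$$
w_J(\ell)=\sum_{j\in J}\varepsilon_j\te_j,\qquad
\varepsilon_j=1\ \text{ if }\ell=v_j,\qquad \varepsilon_j=-1\ \text{ otherwise}.
$$
The product of these $M_j$ acts on $\ell$ as $\exp(\pi\mathrm i\, w_J(\ell))$.
We omit $J$ when it contains all the indices.

A \emph{quadruple} is a choice of $v_i\in O_i$ with $M_1M_2M_3M_4=I$. It is
\emph{stable} if $w(\ell)<0$ for every line invariant under all four matrices. A
\emph{class} is a $G$-orbit of stable quadruples, and $d$ is the number of
classes.

We view the $M_i$ as monodromy matrices, by means of disjoint paths from a base
point to the $t_i$. A change of the paths replaces the $v_i$ by their images
under products of the $M_j^{\pm1}$. It preserves stability, and it can produce
any order of the factors in the cyclic relation. As $t$ varies, the classes
therefore form an unramified $d$-sheeted covering $\mathcal C$ of
$\C\setminus\{0,1\}$, possibly disconnected.

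The next construction applies to any $m$ points $t_i$, lines $v_i$ and numbers
$\te_i\geq0$ with $M_1\cdots M_m=I$. Let $E$ be the rank $2$ bundle on $\PP$
whose sections are the multivalued holomorphic rows $\varphi$ with monodromy
$\varphi\mapsto\varphi M_i$, such that $\varphi z^{-\Theta_i}$ is holomorphic at
$t_i$. Here $z$ is a local coordinate at $t_i$. The wedge product of rows
trivializes $\det E$, so $E\cong\cO(k)\oplus\cO(-k)$ with $k\geq0$. The bundle
is trivial exactly when there is an invertible matrix $\Psi(\la)$ with this
monodromy and with
$$
\Psi=(\text{holomorphic invertible})\cdot z^{\Theta_i}\quad\text{at each }t_i .
$$
For $m=4$, such a $\Psi$ solves a system of the second form in
(\ref{eq:systems}).

\begin{lemma}\label{l:bundle}
Suppose that $w(\ell)\leq0$ for all invariant lines $\ell$. If $m=3$, then $E$
is trivial. If $m=4$ and $E$ is not trivial, then $k=1$, and on the subbundle
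$L=\cO(1)$ the Wronskian $\varphi\wedge d\varphi$ defines an isomorphism
$L^{\otimes2}\to\Omega^1(t_1+\dots+t_4)$.
\end{lemma}

\begin{proof}
The rows annihilating an invariant line $\ell$ form a line subbundle $L_\ell$. A
constant row annihilating $\ell$ is a multivalued section of $L_\ell$ of order
$\varepsilon_i\te_i/2$ at $t_i$. Hence
\begin{equation}\label{eq:deg}
\deg L_\ell=w(\ell)/2 .
\end{equation}
Let $k\geq1$ and $L=\cO(k)$. The Wronskian is a linear map from
$L^{\otimes2}=\cO(2k)$ to $\Omega^1(\sum t_i)=\cO(m-2)$. It vanishes identically
only if $\ker\varphi$ is constant, i.e., $L=L_\ell$, and this is excluded by
Eq.~(\ref{eq:deg}). So $2k\leq m-2$, and in the case of equality the map has no
zeros.
\end{proof}

\begin{lemma}\label{l:bij}
The pairs $(t,R)$ satisfying (\ref{eq:R}) correspond bijectively to the points
of $\mathcal C$ at which $E$ is not trivial.
\end{lemma}

\begin{proof}
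For a non-vanishing section $\varphi$ put $f=\ker\varphi\in\PP$. Near $t_i$ use
a basis of $\C^2$ along $v_i,v_i^\perp$, and the affine coordinate $\xi$ on
$\PP$ equal to $0$ at $v_i$ and to $\infty$ at $v_i^\perp$. Then, with
holomorphic $\alpha$ and $\beta$,
\begin{equation}\label{eq:local}
\varphi=(\alpha z^{\te_i/2},\beta z^{-\te_i/2}),\quad
\xi(f)=-\frac\alpha\beta z^{\te_i},\quad
z\,\varphi\wedge\varphi_z=-\te_i\alpha\beta+z(\alpha\beta_z-\alpha_z\beta).
\end{equation}

Let $E$ be non-trivial and let $\varphi$ generate $L$ locally. By
Lemma~\ref{l:bundle}, $f$ is locally univalent away from the $t_i$, and
$\alpha(0)\beta(0)\neq0$ at each $t_i$. The monodromy of $f$ lies in $G$. So
$R=F\circ f$ is rational and satisfies (\ref{eq:R}).

Conversely, let $R$ satisfy (\ref{eq:R}). A germ of $f=F^{-1}\circ R$ is unique
up to $G$. It continues along all paths avoiding the $t_i$ and is locally
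univalent. Along the $i$-th path it tends to some $v_i\in O_i$, and $\xi(f)$ is
$z^{\te_i}$ times a unit. Put $\Pi=\la(\la-1)(\la-t)$ and define $\varphi$, up
to sign, by
$$
\ker\varphi=f,\qquad \Pi\,\varphi\wedge\varphi_\la=1 .
$$
Then $\varphi$ has the form (\ref{eq:local}), where $\alpha,\beta$ are units at
$0,t,1$ and have simple zeros at $\infty$. Its monodromy matrices are therefore
the $M_i$, so $M_1M_2M_3M_4=I$, and $\varphi$ spans a subbundle $L\subset E$ of
degree $1$. Any $L_\ell$ differs from $L$, so it maps non-trivially to
$E/L=\cO(-1)$. By Eq.~(\ref{eq:deg}) the quadruple is stable. The two
constructions are mutually inverse, because $E$ has only one subbundle of
degree $1$.
\end{proof}

Call a set of lines \emph{coaxial} if it lies in a pair $\{\ell,\ell^\perp\}$.
If no $\te_i$ is an integer, the invariant lines of $M_i$ are $v_i$ and
$v_i^\perp$, and $w_J(\ell^\perp)=-w_J(\ell)$. In this case \emph{a quadruple is
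stable if and only if it is not coaxial}.

\section{$RS$-transformations with arbitrary $t$}\label{s:arb}

This section is a precise form of the argument by Klein's theorem \cite{VS}. Let
$G$ be non-cyclic and all $\te_i\notin\Z$. Consider rational functions which
satisfy (\ref{eq:R}) except at one further point $\la_*$, where $R$ has a simple
critical point and $R(\la_*)\neq0,1,\infty$. Let $d^+$ be the number of classes
for the exponents $\te^+=(\te_1,\te_2,\te_3,\te_4+1)$.

\begin{theorem}\label{th:arb}
If $d^+=0$, there are no such functions. Otherwise there are exactly $d^+$ of
them for all but finitely many $t$.
\end{theorem}

\begin{proof}
Given $R$, define $f$ as above, and define $\varphi$ by $\ker\varphi=f$,
$\Pi\,\varphi\wedge\varphi_\la=\la-\la_*$. At $\infty$ the components of
$\varphi$ have orders $(1\pm\te_4)/2$. So we obtain a quadruple for $\te^+$, and
$\varphi$ is a global section of its bundle with $\beta(\infty)=0$ in
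(\ref{eq:local}). If the quadruple were coaxial, $d\log\xi(f)$ would be a
rational differential with at least four poles and at most one zero, which is
impossible. Thus $R$ determines a class.

By Lemma~\ref{l:bij}, for all but finitely many $t$ the bundles of all $d^+$
classes are trivial. Each of them then has a non-zero section with
$\beta(\infty)=0$, unique up to a factor and nowhere vanishing. By
(\ref{eq:local}), $\Pi\,\varphi\wedge\varphi_\la$ is a polynomial of degree
$\leq1$. It is non-zero, as there is no invariant line. Let $\la_*\in\PP$ be its
zero, with $\la_*=\infty$ if it is constant.

The function $R=F\circ\ker\varphi$ is as required, unless $\la_*=t_i$ for some
$i$ (the exponent of $f$ there becomes $|\te_i\pm1|$) or
$R(\la_*)\in\{0,1,\infty\}$. In these two cases $R$ is a Belyi function of
bounded degree which sends all $t_i$ to $\{0,1,\infty\}$. This can happen for
finitely many $t$ only.
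\end{proof}

By \cite{JM}, the function $\la_*(t)$ is the corresponding algebraic solution
of $P_6$.

\section{$RS$-transformations with fixed $t$}\label{s:fixed}

Here $G$, $p_i$ and $e_i$ are arbitrary. In particular, the $\te_i$ may be
integers. For an ordering $(i,j,k,l)$ of the indices, consider the $d$ classes
defined by the relation $M_iM_jM_kM_l=I$. For each of them let $\sigma_{ij}$ be
the \emph{largest} of the following numbers:
\begin{itemize}
\item the number $\sigma^0\in[0,1]$ with $2\cos\pi\sigma^0=\tr M_iM_j$;
\item the weights $w_{ij}(\ell)$ of the lines invariant under $M_i$ and $M_j$;
\item the weights $w_{kl}(\ell)$ of the lines invariant under $M_k$ and $M_l$.
\end{itemize}
All these numbers are congruent to $\pm\sigma^0$ modulo $2$. Let $W_{ijkl}$ be
the sum of $\sigma_{ij}^2$ over the classes, and put $|\te|^2=\sum\te_i^2$. The
exact meaning of Eq.~(\ref{eq:intro}) is as follows.

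\begin{theorem}\label{th:main}
The number of pairs $(t,R)$ satisfying (\ref{eq:R}) is
\begin{equation}\label{eq:main}
N=\tfrac14\big(d\,|\te|^2-W_{1234}-W_{3214}-W_{1324}\big).
\end{equation}
\end{theorem}

At the points of $\mathcal C$ where $E$ is trivial put
$$
A=\Psi_\la\Psi^{-1},\qquad q=\tfrac12\tr A^2,\qquad
H=\operatorname*{res}_{\la=t}q .
$$
The quadratic differential $q\,d\la^2$ does not depend on the choice of $\Psi$
or of the quadruple in its class. Its leading term at $t_i$ is
$\te_i^2\,dz^2/(4z^2)$. The function $H$ is the logarithmic derivative of the
$\tau$-function of \cite{JM}.

We use one standard fact. A holomorphic matrix on an annulus which is close to
$I$ factors as $X_{\rm in}^{-1}X_{\rm out}$, with factors holomorphic inside and
outside, close to $I$, and holomorphic in any parameters. In particular,
triviality of $E$ is an open condition, and $H$ is holomorphic where it is
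defined.

\subsection{Zeros of the $\tau$-function}

\begin{lemma}\label{l:res}
At a point of $\mathcal C$ where $E$ is not trivial, $H$ has a simple pole with
residue $1$.
\end{lemma}

\begin{proof}
Let the point lie over $t_*$, and write $\te=\te_4$. Use a basis along
$v_4,v_4^\perp$. The section $\varphi$ of Lemma~\ref{l:bij} has, at $\infty$,
components $\varphi_1\sim c_1\la^{-1-\te/2}$ and
$\varphi_2\sim c_2\la^{-1+\te/2}$, with $c_1c_2\neq0$. Let $u$ be the polynomial
part of $\Pi\,\partial_\la\log\varphi_1$ at $\infty$, and put
$$
\chi=\Pi\varphi_\la-u\varphi .
$$
Then $\chi$ is a section of $E$ over $\C$, and $\varphi\wedge\chi=1$. Moreover
$\chi_1=O(\la^{-2-\te/2})$, and hence $\chi_2\sim c_1^{-1}\la^{1+\te/2}$. So the
matrix with the rows $\varphi/c_1$ and $c_1\chi$ has the expansion
\begin{equation}\label{eq:sharp}
\Psi^\sharp=(I+\Psi_1\la^{-1}+\dots)\,
\operatorname{diag}(\la^{-1-\te/2},\la^{1+\te/2}).
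\end{equation}
It trivializes the bundle with $\te_4$ replaced by $\te_4+2$. Its coefficient
$\kappa=(\Psi_1)_{12}$ vanishes. Since $\varphi_\la=(u\varphi+\chi)/\Pi$, the
entry $A^\sharp_{12}$ equals $c_1^{-2}/\Pi$, so that $(A^\sharp_t)_{12}\neq0$.

The function $\Psi^\sharp$, normalized by Eq.~(\ref{eq:sharp}), exists and is
holomorphic for $t$ near $t_*$. The matrix
$\partial_t\Psi^\sharp\,(\Psi^\sharp)^{-1}$ is rational in $\la$, vanishes at
$\infty$, and is singular only at $t$. Hence it equals $-A_t^\sharp/(\la-t)$.
This gives
$$
\frac{d\kappa}{dt}=-(A_t^\sharp)_{12},
$$
and $\kappa$ has a simple zero at $t_*$.

For $t\neq t_*$, Eq.~(\ref{eq:sharp}) shows that $E$ is trivialized by
$$
\Psi=T\Psi^\sharp,\qquad
T=\begin{pmatrix}\la&-\kappa\\ \kappa^{-1}&0\end{pmatrix},\qquad
T^{-1}T_\la=\begin{pmatrix}0&0\\-\kappa^{-1}&0\end{pmatrix}.
$$
Thus $q=q^\sharp-A^\sharp_{12}/\kappa$ and
$H=H^\sharp+\frac{d}{dt}\log\kappa$, where $H^\sharp$ is holomorphic at $t_*$.
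\end{proof}

\subsection{Behaviour at the fixed singular points}

Let $t\to0$ in a sector. Choose the paths so that $M_1M_2$ is the monodromy
along the circle $|\la|=1/2$, and fix a class.

\begin{lemma}\label{l:cusp}
For small $t$ the bundle $E$ is trivial, and
\begin{equation}\label{eq:cusp}
\frac1{2\pi\mathrm i}\oint_{|\la|=3/4}\la\,q\,d\la\ \longrightarrow\
\frac{\sigma_{12}^2}4 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_{12}$. We shall choose a line $v$ on which $M_1M_2$ acts as
$e^{\pi\mathrm i\sigma}$. Put $S=\Theta(v,\sigma)$, so that
$e^{2\pi\mathrm iS}=M_1M_2$. Consider two problems with the three singular
points $0,1,\infty$:
$$
\text{inner: }\ (v_1,\te_1),\ (v_2,\te_2),\ (v^\perp,\sigma);\qquad
\text{outer: }\ (v,\sigma),\ (v_3,\te_3),\ (v_4,\te_4).
$$
We claim that, for a suitable $v$, both bundles are trivial, and that their
solutions
$$
U(\zeta)=\hat U(\zeta)\zeta^S\ \text{ near }\infty,\quad \hat U(\infty)=I,
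\qquad V(\la)=\hat V(\la)\la^S\ \text{ near }0,
$$
satisfy
\begin{equation}\label{eq:small}
t^S\hat U(\la/t)\,t^{-S}\to I\quad\text{uniformly near }|\la|=1/2 .
\end{equation}

{\bf A.} Let $\sigma<1$, and take any such $v$. In either problem the weight of
an invariant line is an even integer. By the definition of $\sigma$ it is at
most $2\sigma<2$, hence it is $\leq0$. Both bundles are trivial by
Lemma~\ref{l:bundle}. The matrix in (\ref{eq:small}) is $I+O(|t|^{1-\sigma})$.

{\bf B.} Let $\sigma\geq1$. Then $\sigma$ is one of the weights in its
definition. This is clear unless $\sigma=\sigma^0=1$. In that case $M_1M_2=-I$,
so $v_1$ and $v_2$ are invariant under both matrices. Their weights $w_{12}$ are
odd integers with a non-negative sum, and one of them is $\geq1$.

The substitution $\la\mapsto t/\la$ interchanges the pairs $\{t_1,t_2\}$ and
$\{t_3,t_4\}$, and it preserves the integral in (\ref{eq:cusp}). So we may
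assume that $\sigma=w_{12}(v)$ for a line $v$ invariant under $M_1$ and $M_2$.
We choose this $v$.

In the inner problem $v$ has weight $0$. By Eq.~(\ref{eq:deg}) the bundle is an
extension of $\cO$ by $\cO$, hence trivial. In the outer problem an invariant
line $\ell\neq v$ has weight $w_{34}(\ell)-\sigma\leq0$. If $v$ itself is
invariant there, its weight is $w_{34}(v)+\sigma=w(v)$, which is negative by
stability. So the outer bundle is trivial too.

For a vector $c\in v$ the function
$\zeta^{-\varepsilon_1\te_1/2}(\zeta-1)^{-\varepsilon_2\te_2/2}\,U(\zeta)c$ is
entire, and at $\infty$ it tends to a multiple of $c$. It is therefore constant,
and $\hat U$ is upper triangular in a basis along $v,v^\perp$. Conjugation by
$t^S$ multiplies its off-diagonal entry by $t^\sigma$. The matrix in
(\ref{eq:small}) is thus $I+O(|t|)$, and the claim is proved.

In both cases the rows of $\hat V(\la)\,t^SU(\la/t)$ form a frame of $E$ for
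$|\la|<1$, and the rows of $V(\la)$ form a frame for $|\la|>|t|$. The transition
matrix is $\hat V\,t^S\hat U(\la/t)\,t^{-S}\hat V^{-1}$, which tends to $I$ near
$|\la|=1/2$. Factoring it, we see that $E$ is trivial, with
$\Psi=X_{\rm out}V$ and $X_{\rm out}\to I$ on $|\la|\geq1/2$. The integral
therefore tends to the same integral for $V$, which is
$\frac12\tr S^2=\sigma^2/4$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Apply Lemma~\ref{l:cusp} in the coordinates $\la$, $1-\la$ and $\la/t$, and
evaluate the integrals by residues. On each sheet of $\mathcal C$ we obtain
\begin{align*}
4tH&\to\sigma_{12}^2-\te_1^2-\te_2^2, & t&\to0,\\
4(t-1)H&\to\sigma_{32}^2-\te_3^2-\te_2^2, & t&\to1,\\
4tH&\to\te_4^2-\te_2^2-\sigma_{13}^2, & t&\to\infty .
\end{align*}
Let $\mathcal H(t)$ be the sum of $H$ over the $d$ sheets. It is meromorphic on
$\C\setminus\{0,1\}$, and these limits show that it is rational. By
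Lemmas~\ref{l:bij} and \ref{l:res}, its residues on $\C\setminus\{0,1\}$ add up
to $N$. Hence
$$
N=\lim_{t\to\infty}t\mathcal H-\operatorname*{res}_{t=0}\mathcal H
-\operatorname*{res}_{t=1}\mathcal H ,
$$
which is Eq.~(\ref{eq:main}).\qed

\begin{remark}
The proof applies to each connected component of $\mathcal C$. So
Eq.~(\ref{eq:main}) also counts separately the functions $R$ belonging to one
braid orbit, or those for which $f$ has a given monodromy group.
\end{remark}

\begin{remark}
Let $G$ be trivial, the $p_i$ distinct, $e_1\leq\dots\leq e_4\leq r$ and
$\sum e_i=2r+2$. Then $d=1$, and the three numbers $\sigma$ are $e_4-e_1$,
$\max(e_2-e_1,e_4-e_3)$ and $\max(e_3-e_1,e_4-e_2)$. Eq.~(\ref{eq:main}) becomes
$N=\min_ie_i(r+1-e_i)$, the formula of Liu and Osserman \cite{LO}.
\end{remark}

\section{Classification of the triples}\label{s:list}

From now on all $\te_i\notin\Z$, so that none of the four singular points is
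removable. Since $\Theta(v,\te)=\Theta(v^\perp,-\te)$, the $i$-th point is
described equally well by $(O_i,\te_i)$ and by $(O_i^\perp,-\te_i)$. We use this
freedom and allow \emph{negative} exponents.

In the definition of $\sigma_{ij}$ we have $\sigma_{ij}=\sigma^0$, unless one of
the pairs $\{v_i,v_j\}$, $\{v_k,v_l\}$ is coaxial. Let $P(\te)$ be the part of
$W_{1234}+W_{3214}+W_{1324}$ contributed by the classes with such a pair. Put
$$
Q(\te)=d\,|\te|^2-P(\te),\qquad \Lambda=2\Z^4+\Z\,(1,1,1,1).
$$
Define $\te^\circ\in\te+\Lambda$ in two steps. First reduce every $\te_i$ modulo
$2$ to the interval $(-1,1)$. If the sum of the absolute values then exceeds
$2$, subtract from each coordinate its sign. In either case
$\sum|\te_i^\circ|\leq2$.

\begin{theorem}\label{th:Q}
We have $Q(\te^\circ)=\min_{\te+\Lambda}Q$ and
\begin{equation}\label{eq:Q}
N=\tfrac14\big(Q(\te)-Q(\te^\circ)\big).
\end{equation}
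\end{theorem}

\begin{proof}
A shift of $\te$ by $\Lambda$, with the orbits $O_i$ kept, multiplies all $M_i$
by one sign. It changes neither the classes nor the numbers $\sigma^0$. By
Theorem~\ref{th:main}, $4N-Q$ is constant on $\te+\Lambda$. Now $N\geq0$
everywhere, and $N=0$ at $\te^\circ$ by (\ref{eq:zero}).
\end{proof}

For generic monodromy data, a matrix of the same shape as that of $Q$ appears in
Iwasaki's rationality conditions for the parameters of algebraic solutions
\cite{I}.

It remains to find $d$ and $P$. With $\{i,j,k,l\}=\{1,2,3,4\}$ put
\begin{gather*}
x_{ij}=(\te_i+\te_j)^2,\qquad X_{ij}=\max(x_{ij},x_{kl}),\qquad
X=X_{12}+X_{13}+X_{14},\\
y_{ij}=(\te_i-\te_j)^2,\qquad Y_{ij}=\max(y_{ij},y_{kl}),\qquad
Y=Y_{12}+Y_{13}+Y_{14}.
\end{gather*}
A longer subscript means a sum over its pairs, e.g.,
$x_{234}=x_{23}+x_{24}+x_{34}$.

The group $G$ acts freely on non-coaxial tuples. If $v_j=v_i$ or $v_i^\perp$,
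then $M_iM_j=\exp2\pi\mathrm i\,\Theta(v_i,\te_i\pm\te_j)$, and there are two
possibilities.
\begin{enumerate}
\item If $\te_i\pm\te_j\notin\Z$, the other pair is not coaxial. These classes
are the orbits of non-coaxial triplets of lines with exponents
$(\te_i\pm\te_j,\te_k,\te_l)$ and product $I$. Each contributes
$(\te_i\pm\te_j)^2$ to $P$.
\item If $\te_i\pm\te_j\in\Z$, the other pair is coaxial as well, and its number
$\te_k\pm\te_l$ is an integer of the same parity. These classes are the orbits
of non-coaxial pairs $(v_i,v_k)$. Each contributes the larger of the two
squares.
\end{enumerate}

We also note that if the $e_i$ come from a triple of partitions with $r+2$
parts, then, for any $v_i\in O_i$,
\begin{equation}\label{eq:comm}
M_1M_2M_3M_4\in[\tilde G,\tilde G].
\end{equation}
Indeed, $M_i$ is conjugate to $g_{p_i}^{e_i}$, where the standard generators of
$\tilde G$ satisfy $g_p^{\nu_p}=g_0g_1g_\infty=-I$. There are $r-2$
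non-exceptional parts. So, modulo commutators, the product is
$(-I)^r(-I)^{2-r}=I$.

\subsection{The signatures $(2,2,n)$}

The orbits are the two poles and two sets of $n$ points on the equator. For a
given half-integer exponent, the equatorial orbits give two conjugacy classes
which differ modulo $[\tilde G,\tilde G]$. Assume (\ref{eq:comm}). Then the
number of equatorial $v_i$ is even. If there are none, $N=0$. Otherwise one
equatorial $v_i$ is determined by the other three lines, which are arbitrary.

{\bf A.} Let $v_1,v_2$ be equatorial and $v_3,v_4$ polar. There are two classes,
$v_4=v_3$ and $v_4=v_3^\perp$, and $\sigma_{32}=\sigma_{13}=\frac12$ for both.
Theorem~\ref{th:main} gives
$$
N=\frac{\te_1^2+\te_2^2}2-\frac14-\frac14\sum_\beta\max(\alpha^2-\beta^2,0).
$$
Here $\beta$ runs over the integers among $\te_3\pm\te_4$, and $\alpha$ is the
one of $\te_1\pm\te_2$ with the parity of $\beta$.

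{\bf B.} Let all $v_i$ be equatorial, so that there are $n^3$ quadruples. For
odd $n$ choose the signs so that all $O_i$ coincide. For even $n$ choose them so
that $\sum\te_i$ is even. In the three cases below $n$, $4n$ and $0$ quadruples,
respectively, are coaxial. Rule 2 gives
$$
\begin{array}{lll}
n\text{ odd}:& d=(n^2-1)/2,& P=\frac{n-1}2\,X;\\[2pt]
n\text{ even},\ O_1=O_2=O_3=O_4:& d=(n^2-4)/2,& P=\frac{n-2}2\,(X+Y);\\[2pt]
n\text{ even},\ O_1=O_2\neq O_3=O_4:& d=n^2/2,& P=\frac n2\,(X_{12}+Y_{12}).
\end{array}
$$

\subsection{The signatures $(2,3,3)$, $(2,3,4)$, $(2,3,5)$}

Choose the sign of each exponent so that $\te_i$ is a base value plus an integer
$n_i$, and give the point a letter:
$$
\begin{array}{c|cccccc}
\text{letter}&a&b&c&h&c&\bar c\\ \hline
\nu(p_i)&2&3&4&4&5&5\\
\text{base value}&1/2&1/3&1/4&1/2&\gamma&3\gamma
\end{array}
$$
Here $\gamma$ is $1/5$ or $3/5$, chosen so that $c$ occurs at least as often as
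$\bar c$. For $(2,3,3)$ there are two orbits with $\nu=3$, interchanged by
$\perp$. We write $b$ for one of them and $\bar b$ for the other, in either
order.

The \emph{type} is the word of the four letters, with the superscript
$(-1)^{\sum n_i}$. If $a$ or $h$ occurs, changing the sign of that exponent
reverses the superscript. In this case we make it $+$ and omit it.

By the Frobenius formula, the number of tuples $v_i\in O_i$ with
$M_1\cdots M_m=I$, divided by $|G|$, is
\begin{equation}\label{eq:frob}
\frac{|O_1|\cdots|O_m|}{2|G|^2}\sum_\chi
\frac{\chi(M_1)\cdots\chi(M_m)}{\chi(I)^{m-2}} .
\end{equation}
The irreducible characters of $\tilde G$ at the base values are given below. An
odd $n_i$ changes the signs in the last column.
$$
\begin{array}{c|c|c|l|l}
&&|O|&\chi(-I)=\chi(I)&\chi(-I)=-\chi(I)\\ \hline
(2,3,3)&I&&1,1,1,3&2,2,2\\
&a&6&1,1,1,-1&0,0,0\\
&b&4&1,\omega,\bar\omega,0&1,\omega,\bar\omega\\ \hline
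(2,3,4)&I&&1,1,2,3,3&2,2,4\\
&a&12&1,-1,0,-1,1&0,0,0\\
&b&8&1,1,-1,0,0&1,1,-1\\
&c&6&1,-1,0,1,-1&\sqrt2,-\sqrt2,0\\
&h&6&1,1,2,-1,-1&0,0,0\\ \hline
(2,3,5)&I&&1,3,3,4,5&2,2,4,6\\
&a&30&1,-1,-1,0,1&0,0,0,0\\
&b&20&1,0,0,1,-1&1,1,-1,0\\
&c&12&1,g,\bar g,-1,0&g,\bar g,1,-1
\end{array}
$$
Here $\omega=e^{2\pi\mathrm i/3}$, $g=2\cos\pi\gamma$ and $\bar g=1-g$. For the
letters $\bar b$ and $\bar c$, interchange barred and unbarred values.

Take $m=3$ in (\ref{eq:frob}) and discard the coaxial solutions. The non-zero
numbers of orbits of triplets are, up to the interchange of barred and unbarred
letters,
$$
\begin{array}{lll}
(2,3,3):&2\text{ for }aaa;&1\text{ for }ab\bar b,\ bbb^+;\\
(2,3,4):&2\text{ for }aab;&1\text{ for }aah,\ abc,\ ach,\ bbh,\ hhh,\ bbb^+,\ bcc^+;\\
(2,3,5):&2\text{ for }aaa,\ aab,\ aac,\ abb,\ bbb^+;&
1\text{ for }abc,\ ac\bar c,\ bbc^+,\ bcc^+,\ bc\bar c^-,\ ccc^+.
\end{array}
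$$
The same computation with $m=4$ gives $d$, and rules 1 and 2 give $P$. The
result is Table~\ref{tab}. \emph{For every type not in the table, up to
renumbering, $d=0$.}

As an example take $bcc\bar c^+$. Formula (\ref{eq:frob}) gives
$\frac{24}5(1-\frac1{16}-\frac14-\frac1{16})=3$, and no solution is coaxial. The
exponents $\te_2+\te_3$, $\te_2+\te_4$ and $\te_2-\te_4$ lead to triplets of the
types $b\bar c\bar c^-$, $bcc^-$ and $bc\bar c^-$, and only the last one exists.
Rule 2 does not apply, since $v_1$ is never coaxial with another $v_i$. Hence
$P=y_{24}+y_{34}$.

\begin{table}[t]
\centering\small
$\begin{array}[t]{lrl}
\text{type}&d&P\\ \hline
\multicolumn{3}{c}{(2,3,3)}\\
aaaa\ *&12&2(X+Y)\\
aab\bar b&6&2Y_{12}\\
abbb\ *&4&x_{234}\\
bb\bar b\bar b^+\ *&3&Y_{13}+Y_{14}\\
bb\bar b\bar b^-\ *&2&x_{12}+x_{34}\\ \hline
\multicolumn{3}{c}{(2,3,4)}\\
aaaa&38&5(X+Y)\\
aaac&16&0\\
aabb&16&4Y_{12}+2x_{34}\\
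aabh&12&0\\
aacc&10&3Y_{12}+x_{34}\\
aahh&10&3(X_{12}+Y_{12})\\
abbc&8&x_{23}\\
abch&6&x_{34}+y_{34}\\
accc\ *&4&x_{234}\\
achh\ *&4&x_{23}+y_{23}+x_{24}+y_{24}\\
bbbb^+&9&2Y\\
bbbb^-\ *&6&x_{1234}\\
bbcc^+&6&2Y_{12}+x_{34}\\
bbcc^-\ *&2&x_{12}+x_{34}\\
bcch\ *&3&y_{24}+y_{34}\\
cccc^+\ *&4&Y\\
cchh\ *&2&Y_{12}+x_{12}\\
hbbb\ *&4&x_{234}\\
hhbb&6&2Y_{12}\\
hhhh\ *&6&X+Y
\end{array}$\qquad
$\begin{array}[t]{lrl}
\text{type}&d&P\\ \hline
\multicolumn{3}{c}{(2,3,5)}\\
aaaa&140&14(X+Y)\\
aaab&72&0\\
aaac&40&0\\
aabb&52&10Y_{12}+2x_{34}\\
aabc&30&0\\
aacc&24&6Y_{12}+2x_{34}\\
aac\bar c&14&2(x_{34}+y_{34})\\
abbb&32&2x_{234}\\
abbc&20&x_{23}\\
abcc&12&x_{34}\\
abc\bar c&12&x_{34}+y_{34}\\
accc\ *&4&x_{234}\\
acc\bar c&8&y_{24}+y_{34}\\
bbbb^+&36&6Y\\
bbbb^-\ *&12&2x_{1234}\\
bbbc^+&15&0\\
bbbc^-&10&x_{123}\\
bbcc^+&15&4Y_{12}\\
bbcc^-\ *&2&x_{12}+x_{34}\\
bbc\bar c^+&5&x_{12}\\
bbc\bar c^-&12&x_{34}+y_{34}\\
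bccc^+&9&x_{234}\\
bcc\bar c^+\ *&3&y_{24}+y_{34}\\
bcc\bar c^-&6&x_{234}\\
cccc^+&10&2Y\\
ccc\bar c^-\ *&4&x_{14}+x_{24}+x_{34}\\
cc\bar c\bar c^+&5&2Y_{12}\\
cc\bar c\bar c^-\ *&2&x_{12}+x_{34}
\end{array}$
\caption{The data for Eq.~(\ref{eq:Q}), where $Q=d|\te|^2-P$. The letters are
numbered from left to right. The mark $*$ refers to Theorem~\ref{th:exist}.}
\label{tab}
\end{table}

\subsection{Triples which define no $RS$-transformation}

For the marked types, $Q$ can be rewritten as a sum of squares of linear forms:
\begin{equation}\label{eq:series}
\begin{array}{ll}
\text{types}&Q\\ \hline
bb\bar b\bar b^-,\ bbcc^-,\ cc\bar c\bar c^-&y_{12}+y_{34}\\
bbbb^-&\frac d6\,y_{1234}\\
abbb,\ hbbb,\ accc&4\te_1^2+y_{234}\\
bcch,\ bcc\bar c^+&3\te_1^2+y_{23}+(\te_2+\te_3+\te_4)^2\\
bb\bar b\bar b^+&\min\big(3\te_i^2+y_{jk}+(\te_j+\te_k+\te_l)^2\big),\quad
jk=12\text{ or }34\\
ccc\bar c^-&(\te_1+\te_2+\te_3-\te_4)^2+y_{123}\\
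cccc^+&(\te_1+\te_2+\te_3+\te_4)^2+\min y_{ijk}\\
achh&4\te_1^2+2\te_3^2+2\te_4^2\\
cchh&x_{34}+\min(y_{12},y_{34})\\
aaaa,\ hhhh&\frac d6\sum_{j=2}^4\big(\min(x_{1j},x_{kl})+\min(y_{1j},y_{kl})\big)
\end{array}
\end{equation}
For $cccc^+$ one uses that the three maxima in $Y$ are attained at pairs with a
common index, that of the largest or of the smallest $\te_i$.

\begin{theorem}\label{th:exist}
Consider a triple with $r+2$ parts, of signature $(2,3,3)$, $(2,3,4)$ or
$(2,3,5)$, with four exceptional parts and all $\te_i\notin\Z$. It is not
realized by a rational function in exactly the following cases.
\begin{enumerate}
\item Its type is $cccc^-$ or $bhhh$ for $(2,3,4)$, or $bccc^-$, $cccc^-$ or
$ccc\bar c^+$ for $(2,3,5)$.
\item Its type is marked, and every linear form whose square enters its
expression (\ref{eq:series}) has absolute value $\leq1$. Under a minimum, only
the forms of one alternative are required to satisfy this.
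\item Its type is in Table~\ref{tab} and unmarked, and $Q(\te)=Q(\te^\circ)$.
This is possible only for $r\leq109$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (\ref{eq:comm}) says, for $(2,3,3)$, that the numbers of letters $b$
and $\bar b$ are congruent modulo $3$. For $(2,3,4)$ it says that the total
number of letters $a$ and $c$ is even, and for $(2,3,5)$ it is empty. The types
which satisfy it and are absent from the table are those of case 1.

For the other types, $N=0$ means that $\te$ minimizes $Q$ on $\te+\Lambda$. Let
the type be marked. The linear forms in (\ref{eq:series}) have integer
coefficients. So on $\te+2\Z^4$ the absolute value of each form is at least its
constant distance to $2\Z$, with equality exactly when the absolute value is
$\leq1$. In every row all the forms of one alternative can be brought into
$[-1,1]$ simultaneously, by shifting the $\te_i$ one after another.

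The resulting lower bound for $Q$ is the same for all alternatives under a
minimum, because $\sum n_i$ is even in those rows. It is also unchanged by the
shift $(1,1,1,1)$. This is evident except in the fourth and fifth rows. There
the first and last terms contribute $\frac13+1$ or $\frac43+0$, which are equal.
The bound is therefore the minimum on $\te+\Lambda$, and we obtain case 2.

For the unmarked types use
\begin{gather*}
x_{ij}+y_{ij}+x_{kl}+y_{kl}=2|\te|^2,\qquad y_{24}+y_{34}\leq3|\te|^2,\\
x_{ijk}\leq4|\te|^2,\qquad Y\leq4|\te|^2,
\end{gather*}
where the inequalities follow from the identities (\ref{eq:series}). They give
$Q\geq\frac15d|\te|^2$ in every unmarked row, except the octahedral $bbbb^+$,
where $Q\geq\frac19d|\te|^2$. On the other hand,
$$
Q(\te^\circ)\leq d|\te^\circ|^2\leq2d\max|\te_i^\circ|,
$$
and $\max|\te_i^\circ|$ is at most $\frac45$, or $\frac23$ in the exceptional
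row. So $N=0$ implies $|\te|^2\leq8$, respectively $|\te|^2\leq12$. Finally,
$$
r=\tfrac12|G|\Big(\sum|\te_i|-2\Big)\leq|G|\,(|\te|-1),
$$
which is at most $60(\sqrt8-1)<110$, respectively $24(\sqrt{12}-1)<60$.
\end{proof}

We do not write out the finitely many triples of case 3. Eq.~(\ref{eq:Q})
decides each of them at once.

\begin{remark}
The triple $(3+1|3+1|3+1)$ has type $aab\bar b$, with
$\te=(\frac32,-\frac12,\frac13,\frac13)$. Here $Q(\te)=\frac{25}3$ and
$Q(\te^\circ)=\frac{13}3$, so $N=1$. The triple $(2+2|2+2|3+1)$ has, in the
signature $(2,3,5)$, type $bbc\bar c^+$, with
$\te=(-\frac23,-\frac23,\frac15,\frac35)$. Here
$Q(\te)=Q(\te^\circ)=\frac{14}3$, so $N=0$. Both results agree with \cite{AK}.
For the icosahedral Lam\'e exponents $\te_4=\frac35,\frac45,\frac65,\frac75$ we
get $N=2,6,14,18$. These are the numbers of basic triangles in \cite{CWW}, when
a triangle is counted $6$ times, or twice if it is equilateral.
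\end{remark}

\begin{remark}
Let an exponent denote a repeated part. The triple
$$
(2^{180},7,9\,|\,3^{122},10\,|\,5^{72},16)
$$
has rank $376$ and type $aabc$, with $|\te|^2-|\te^\circ|^2=\frac{266}5$. It is
realized by exactly $399$ Belyi functions. On the other hand, the first row of
(\ref{eq:series}) shows that no triple
$$
(2,\dots,2\,|\,3,\dots,3\,|\,3,\dots,3,\,j,\,j,\,k,\,k+3),\qquad
j\equiv1,\ k\equiv2\pmod3,
$$
of rank $4(j+k)-6$ is realizable, although the required monodromy data exist.
\end{remark}

\begin{remark}
For a triple with $r+3$ parts, (\ref{eq:comm}) holds for $\te^+$. By
Theorem~\ref{th:arb}, such a triple of signature $(2,3,3)$, $(2,3,4)$ or
$(2,3,5)$ defines a transformation with arbitrary $t$ if and only if $\te^+$ is
not of one of the five types in case 1.
\end{remark}

\begin{remark}
Let a Heun equation have exponent differences $\te_i\notin\Z$ and finite
projective monodromy group $G$. For a suitable ratio $f$ of its solutions,
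$R=F\circ f$ satisfies (\ref{eq:R}). Conversely, the Schwarzian derivative of
$F^{-1}\circ R$ defines a Heun equation with projective monodromy in $G$. So the
$\te_i$ occur for a Heun equation with finite projective monodromy exactly when
$N>0$ for some spherical signature and some choice of the $p_i$. In this sense
the present section extends Schwarz's list to four singular points.
\end{remark}

\end{document}
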